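\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FL}{\mathrm{FL}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[Joins of Iterates in Free Lattices]{Joins of Iterates in Free Lattices\\ via Doubling and Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A unary polynomial $f$ of a free lattice and an element $a$ determine the orbit $a,f(a),f^2(a),\dots$, which need not have a join. Freese, Je\v{z}ek and Nation asked for which $f$ every orbit has one. We answer this question for free lattices of infinite rank: we characterize these polynomials and prove that they form a decidable set. For a single orbit, in any rank at least $3$, we show that existence of the join is decidable when the orbit is ascending and undecidable in general.
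\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{unary polynomial} of a lattice is a map $f$ obtained from a lattice term by fixing the values of all variables but one. The \emph{orbit} of an element $a$ is the sequence
\[
a,\ f(a),\ f^2(a),\ \dots
\]
In a distributive lattice $f^2=f$, so the orbit has the join $a\vee f(a)$. In a complete lattice the join exists trivially. The free lattice $\FL(X)$ with $|X|\geq 3$ is of neither kind, since Whitman~\cite{W} found in it an ascending chain with no least upper bound. Incompleteness already shows up in orbits, because there are unary polynomials without fixed points~\cite[Chapter~I]{FJN}.

Among the open problems of their monograph~\cite{FJN}, Freese, Je\v{z}ek and Nation ask for which unary polynomials $f$ of a free lattice the join
\begin{equation}\label{eq:join}
\bigvee_{i\geq 0}f^i(a)
\end{equation}
exists for all $a$.\footnote{We paraphrase the question. It is posed together with that of describing the fixed point free polynomials, which we do not treat.} We solve this problem whenever some generator does not occur in $f$, and so for all polynomials of free lattices of infinite rank. The answer (Theorem~\ref{thm:main}) is that \emph{the join~\eqref{eq:join} exists for all $a$ iff there is a term $w(x)$ such that
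\begin{align}
&w(x)=x\vee w(f(x)) &&\text{holds in all lattices,}\label{eq:rec}\\
&f(x)=x\ \Rightarrow\ w(x)=x &&\text{holds in all finite bounded lattices,}\label{eq:quasi}
\end{align}
and it is decidable whether there is such a term.} Here `bounded' is meant in the sense of McKenzie~\cite{McK}. The main difficulty is decidability, since $w$ need not be a finite join of iterates.

The question about one orbit turns out to be harder than the question about all of them. \emph{In every free lattice of rank at least $3$, it is undecidable, given $f$ and $a$, whether~\eqref{eq:join} exists} (Theorem~\ref{thm:undec}). On the other hand, \emph{this is decidable, in every rank, when $a\leq f(a)$} (Theorem~\ref{thm:chain}). One case is left open, namely the question about all orbits when the rank is finite and $f$ involves every generator.

We know of no earlier decision result on these joins. The closest work is that of Nation and Paolini. They identified the Dedekind--MacNeille completion of a finitely generated free lattice with the inverse limit of its finite bounded quotients~\cite{NP1}. They also proved that the universal theory of infinite free lattices is decidable~\cite{NP2}, while the full first-order theory of free lattices is not~\cite{NP3}. The existence of a \emph{least} upper bound of an infinite orbit is not expressed by a universal sentence, so their algorithm does not apply to it. Santocanale~\cite{S} solved the word problem for lattice terms with fixed point operators, but the laws valid in that setting do not account for all our joins (Example~\ref{ex:sd}). For Heyting algebras the question does not arise, because orbits are finite by Ruitenburg's theorem~\cite{R}.

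\emph{Doubling} an interval is a construction of Day~\cite{D70}, who proved Whitman's condition by lifting a homomorphism to the doubled lattice. We use such lifts to recover the canonical form of an unknown join from the orbit. \emph{Ranks} count the types realized in a finite model, and so bound the number of essential steps in a construction. The device goes back to Fine~\cite{F} and is applied to iterated substitutions by Ghilardi and Santocanale~\cite{GS}. Here it serves to shorten sequences of doublings.

Section~\ref{sec:prelim} collects known facts. In Section~\ref{sec:orbits} we derive conditions~\eqref{eq:rec} and~\eqref{eq:quasi}, and in Section~\ref{sec:ranks} we show that they can be checked for a given $w$. Section~\ref{sec:local} contains the basic lemma on canonical forms and applies it to the simpler case of ascending orbits. The main theorem is proved in Section~\ref{sec:main}, and the undecidability result in Section~\ref{sec:undec}.

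\section{Free Lattices and Bounded Lattices}\label{sec:prelim}

The results recalled in this section are proved in~\cite[Chapters~I and~II]{FJN}. Terms are built from letters by finite nonempty joins and meets.

\subsection{Free lattices}
The following facts are due to Whitman~\cite{W}.
\begin{itemize}
\item[(F1)] The generators of $\FL(X)$ are join prime and meet prime. Moreover, condition (W) holds: if $u=u_1\wedge\dots\wedge u_m\leq v_1\vee\dots\vee v_n=v$, then $u_i\leq v$ for some $i$ or $u\leq v_j$ for some $j$. Hence an inequality between terms holds in $\FL(X)$ iff it is derivable from the axioms $y\leq y$, $y\in X$, by \emph{Whitman's rules}. These say that a join is below $t$ if all its arguments are, that $s$ is below a join if it is below one of its arguments, and dually for meets.
\item[(F2)] Each element $u$ is exactly one of the following: a generator, a proper join, a proper meet. It is the join of a finite antichain of join irreducible elements, its \emph{canonical joinands} (just $u$, if $u$ is join irreducible). If $u=\bigvee V$ with $V$ finite, then each canonical joinand is below a member of $V$. \emph{Canonical meetands} are dual. If a canonical joinand of $u$ is not a generator, then none of its canonical meetands is below $u$, and dually.
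\item[(F3)] Every finitely generated free lattice embeds in $\FL(3)$.
\end{itemize}
The \emph{canonical subterms} of $u$ are $u$ and the elements obtained from it by repeatedly taking canonical joinands and meetands. They are the values of the subterms of the shortest term for $u$, so there are finitely many.

\subsection{Doubling}
Let $I$ be an interval of a lattice $L$. Put $L[I]=(L\setminus I)\cup(I\times\{0,1\})$ and let $\pi:L[I]\to L$ be the projection. The second coordinate of an element of $I\times\{0,1\}$ is its \emph{bit}; the other elements have no bit. We set $e\leq e'$ iff $\pi(e)\leq\pi(e')$ and it is not the case that $e$ has bit $1$ and $e'$ has bit $0$. Then $L[I]$ is a lattice and $\pi$ is a homomorphism. The definition gives at once the \emph{bit rule}:
\begin{quote}
a finite join lying over $I$ has bit $1$ iff one of its arguments has bit $1$; a finite meet lying over $I$ has bit $0$ iff one of its arguments has bit $0$.
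\end{quote}

Let $\cB$ be the class of lattices obtained from the one-element lattice by finitely many doublings of intervals. By Day~\cite{D79}, these are the finite bounded lattices of~\cite{McK}. For finite $X$, a \emph{test} is a homomorphism from $\FL(X)$ to a member of $\cB$. We need the following.
\begin{itemize}
\item[(B1)] $\cB$ is closed under finite products and sublattices, and its members are semidistributive.
\item[(B2)] Every nonempty fibre of a test has a greatest element.
\item[(B3)] If $u\not\leq v$ in $\FL(X)$, then $h(u)\not\leq h(v)$ for some test $h$ (Day~\cite{D77}).
\end{itemize}
A test is \emph{faithful} on a set if it reflects the order on that set. A test $h$ \emph{refines} a test $g$ if $h(u)\leq h(v)$ always implies $g(u)\leq g(v)$. By (B1) and (B3), every test has a refinement that is faithful on any given finite set.

\section{Orbits over Finite Bounded Lattices}\label{sec:orbits}

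The first lemma is the part of the description of the completion in~\cite{NP1} that we need.

\begin{lemma}\label{lem:tests}
Let $X$ be finite and let $\emptyset\neq A\subseteq\FL(X)$.
\begin{enumerate}
\item[(i)] An element $w$ is the join of $A$ iff $h(w)=\bigvee h(A)$ for every test $h$.
\item[(ii)] For any $X'\supseteq X$, the set $A$ has a join in $\FL(X')$ iff it has one in $\FL(X)$, and then the two joins agree.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $w=\bigvee A$. The greatest element of the fibre of $h$ over $\bigvee h(A)$ is an upper bound of $A$, so $h(w)\leq\bigvee h(A)$. The reverse inequality is clear. The converse follows from (B3).

(ii) Let $w=\bigvee A$ in $\FL(X)$. An upper bound of $A$ in $\FL(X')$ lies in $\FL(X'')$ for some finite $X''\supseteq X$. Tests on $\FL(X'')$ restrict to tests on $\FL(X)$, so $w=\bigvee A$ in $\FL(X'')$ by (i). Conversely, a retraction onto $\FL(X)$ takes a join of $A$ in $\FL(X')$ to a join of $A$ in $\FL(X)$.
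\end{proof}

\begin{lemma}\label{lem:stable}
In a member of $\cB$, every orbit of a unary polynomial is eventually constant.
\end{lemma}

\begin{proof}
We use induction on the number of doublings. An orbit in $L[I]$ projects to an orbit in $L$, so it eventually stays in one fibre of $\pi$. Fibres are chains, hence two consecutive members of the orbit are comparable. From there on the orbit is monotone, and the lattice is finite.
\end{proof}

We write a polynomial of a free lattice as a term $f(x)$ in the letters $Y\cup\{x\}$, where $Y$ is a finite set of generators and $x\notin Y$. In~\eqref{eq:rec} and~\eqref{eq:quasi} all letters are universally quantified.

\begin{proposition}\label{prop:criterion}
For a term $w(x)$ in the letters $Y\cup\{x\}$, the following are equivalent:
\begin{enumerate}
\item[(i)] $w(x)=\bigvee_i f^i(x)$ in $\FL(Y\cup\{x\})$;
\item[(ii)] $w(a)=\bigvee_i f^i(a)$ in $\FL(X)$, for all $X\supseteq Y$ and all $a\in\FL(X)$;
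\item[(iii)] $w$ satisfies~\eqref{eq:rec} and~\eqref{eq:quasi}.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tests}, (i) says that
\begin{equation}\label{eq:finite}
w(e)=\bigvee_i f^i(e)
\end{equation}
for all $L\in\cB$, all interpretations of $Y$ in $L$ and all $e\in L$. By the same lemma this implies (ii), of which (i) is a special case. It also implies~\eqref{eq:quasi}. It gives~\eqref{eq:rec} in $\cB$, and hence in all lattices by (B3).

Conversely, \eqref{eq:rec} yields $w(e)=e\vee\dots\vee f^{n-1}(e)\vee w(f^n(e))$. For large $n$, the element $f^n(e)$ is a fixed point by Lemma~\ref{lem:stable}, and then~\eqref{eq:quasi} gives~\eqref{eq:finite}.
\end{proof}

\begin{example}\label{ex:sd}
The following is a variant of the sequence used by J\'onsson and Rival~\cite{JR} to express semidistributivity. Let
\[
f(x)=x\vee\bigl(y\wedge(x\vee z_1)\bigr)\vee\bigl(y\wedge(x\vee z_2)\bigr),\qquad
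w(x)=x\vee\bigl(y\wedge(x\vee z_1\vee z_2)\bigr).
\]
Since $x\leq f(x)\leq w(x)\leq x\vee z_1\vee z_2$, we have~\eqref{eq:rec}. If $f(x)=x$, then $y\wedge(x\vee z_1)=y\wedge x=y\wedge(x\vee z_2)$, and meet semidistributivity gives $w(x)=x$. So all orbits of $f$ in free lattices have joins. However, $w$ is not a finite join of iterates: if $y,z_1,z_2$ are the atoms of $M_3$, then $f(0)=0$ and $w(0)=y$.
\end{example}

\section{Ranks}\label{sec:ranks}

Let $Z$ be a finite set of terms closed under subterms, and let $v$ be a valuation of its letters in a lattice $L$. For $e\in L$ put
\[
U(e)=\{t\in Z\mid e\leq v(t)\},\qquad D(e)=\{t\in Z\mid v(t)\leq e\}.
\]
The \emph{profile} of $v$ is the pair formed by $\cU=\{U(e)\mid e\in L\}$ and $\cD=\{D(e)\mid e\in L\}$. Its \emph{rank} is $|\cU|+|\cD|$, which is at most $2^{|Z|+1}$. The profile determines the order between the values of the terms in $Z$, because $v(t)\leq v(t')$ iff every member of $\cU$ that contains $t$ also contains $t'$.

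\begin{lemma}\label{lem:rank}
A profile of rank $r$ that is realized in $\cB$ is realized in a lattice obtained by at most $r-2$ doublings.
\end{lemma}

\begin{proof}
We use induction on the number of doublings. In the one-element lattice the rank is $2$. Let $v^+$ be a valuation in $L[I]$, where $I=[c,d]$, and let $v=\pi v^+$ have profile $(\cU,\cD)$. Let $Z_\eps$ be the set of $t\in Z$ such that $v^+(t)$ has bit $\eps$. We claim that the profile of $v^+$ is given by
\begin{equation}\label{eq:profile}
\begin{aligned}
\cU^+&=\cU\cup\{G\setminus Z_0\mid G\in\cU,\ G\subseteq U(c)\},\\
\cD^+&=\cD\cup\{G\setminus Z_1\mid G\in\cD,\ G\subseteq D(d)\}.
\end{aligned}
\end{equation}
Indeed, the least element over $e\in L$ contributes $U(e)$ to $\cU^+$. For $e\in I$, the element $(e,1)$ contributes $U(e)\setminus Z_0$, and $U(e)\subseteq U(c)$. Conversely, let $G=U(e)\subseteq U(c)$, so that $G=U(e\vee c)$. If $G$ misses $Z_0$, then $G\setminus Z_0\in\cU$. Otherwise $e\vee c\leq d$, and $(e\vee c,1)$ contributes $G\setminus Z_0$. The second equation is dual.

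If $v^+$ and $v$ have the same profile, we are done by induction. Otherwise the rank has increased, and $Z_0\cup Z_1=U(c)\cap D(d)$ is nonempty. By induction, the profile of $v$ is that of a valuation $v'$ in a lattice $L'$ obtained by at most $r-3$ doublings, where $r$ is the rank of $v^+$. Choose $c',d'\in L'$ with $U(c')=U(c)$ and $D(d')=D(d)$. These two sets meet, so $c'\leq d'$. With $I'=[c',d']$, we have $v'(t)\in I'$ iff $v(t)\in I$, for all $t\in Z$.

Lift $v'$ to $L'[I']$ by giving each letter the bit it has under $v^+$. By the bit rule, every $t\in Z$ gets the bit it has under $v^+$. By~\eqref{eq:profile}, the lift has the profile of $v^+$.
\end{proof}

\begin{corollary}\label{cor:universal}
The universal theory of $\cB$ is decidable.
\end{corollary}

\begin{proof}
Let $Z$ be the set of subterms of a universal sentence. If the sentence fails in $\cB$, then it fails in one of the finitely many lattices obtained by at most $2^{|Z|+1}$ doublings.
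\end{proof}

\section{Local Sets and Canonical Forms}\label{sec:local}

We can now check a proposed join. It remains to limit the search for one.

\subsection{The basic lemma}
Let $X$ be finite. Given a test $h:\FL(X)\to L$, an interval $I$ of $L$ and $\eps\in\{0,1\}$, let $h_I^\eps:\FL(X)\to L[I]$ be the test such that $\pi h_I^\eps=h$ and every generator that $h$ maps into $I$ gets bit $\eps$. If $h(u)\in I$, we write $b_I^\eps(u)$ for the bit of $h_I^\eps(u)$.

Call a set $\Omega$ with $X\subseteq\Omega\subseteq\FL(X)$ \emph{local} if, for all $h$, $\eps$ and all intervals $I,I'$ such that $I\cap h(\Omega)=I'\cap h(\Omega)$, we have
\[
b_I^\eps(t)=b_{I'}^\eps(t)\qquad\text{for all $t\in\Omega$ with $h(t)\in I$.}
\]
An element $u$ is an \emph{$\Omega$-join} if for every test $h$ there is a finite nonempty $B\subseteq\Omega$ with $h(u)=h(\bigvee B)$. The set $B$ may depend on $h$. We define \emph{$\Omega$-meets} dually. Locality is a self-dual notion, so the dual of the next lemma holds as well.

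\begin{lemma}\label{lem:basic}
Let $\Omega$ be local, let $u$ be an $\Omega$-join, and let $u'$ be a canonical joinand of $u$. If $h$ is faithful on the canonical subterms of $u$, then the set
\[
T=\{t\in\Omega\mid h(u')\leq h(t)\leq h(u)\}
\]
is nonempty and $h(u')=\bigwedge h(T)$. In particular, $u'$ is an $\Omega$-meet.
\end{lemma}

\begin{proof}
We take $\eps=1$ and omit it from the notation. Let $u_1,\dots,u_m$ be the canonical joinands of $u$. For every interval of the form $K=[e,h(u)]$ we have
\begin{equation}\label{eq:bitone}
b_K(u)=1\quad\text{iff}\quad e\leq h(u_j)\text{ for some }j.
\end{equation}
To see this, it is enough by the bit rule to check that $h(u_j)\in K$ implies $b_K(u_j)=1$. This is clear if $u_j$ is a generator. Otherwise $u_j$ is the meet of its canonical meetands. By (F2) and faithfulness, none of them is mapped into $K$, so none has bit $0$.

Let $I=[h(u'),h(u)]$. Then $b_I(u)=1$ by~\eqref{eq:bitone}. Since $h_I(u)$ is a join of elements of $h_I(\Omega)$, the bit rule shows that $T\neq\emptyset$.

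Put $e=\bigwedge h(T)$ and $I'=[e,h(u)]$, so that $I\cap h(\Omega)=I'\cap h(\Omega)$. Applying the definition of $\Omega$-join to the product of $h_I$ and $h_{I'}$, we find one finite set $B\subseteq\Omega$ such that both tests identify $u$ with $\bigvee B$. Locality and the bit rule give $b_{I'}(u)=b_I(u)=1$. By~\eqref{eq:bitone}, $h(u')\leq e\leq h(u_j)$ for some $j$. The canonical joinands form an antichain on which $h$ is faithful, so $u_j=u'$ and $e=h(u')$.

The last statement follows because every test is refined by such an $h$.
\end{proof}

\begin{corollary}\label{cor:subterms}
Let $\Omega$ be local and let $w$ be an $\Omega$-join. Among the canonical subterms of $w$, every proper join is an $\Omega$-join and every proper meet is an $\Omega$-meet.
\end{corollary}

\begin{proof}
If $w$ is a proper meet, then it is its own canonical joinand, and the lemma applies to it. For the other canonical subterms, apply the lemma and its dual alternately, going down from $w$.
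\end{proof}

\subsection{The case of ascending orbits}
For an ascending orbit there is a finite local set, which makes the argument short.

\begin{theorem}\label{thm:chain}
There is an algorithm which, given a unary polynomial $f$ of a free lattice and an element $a\leq f(a)$, decides whether $\bigvee_i f^i(a)$ exists, and computes the join if it does.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:tests}(ii) we may assume that the set $X$ of generators is finite. Put $\varphi(x)=a\vee f(x)$, and let $S$ consist of $x$, the generators and the subterms of $\varphi$. In a finite lattice, the join of the image of the orbit is the least $e$ with $\varphi(e)\leq e$. So, by Lemma~\ref{lem:tests}(i), an element $w$ is the join iff
\[
\varphi(w)\leq w\qquad\text{and}\qquad\varphi(x)\leq x\ \Rightarrow\ w\leq x
\]
hold in $\cB$. This is decidable by Corollary~\ref{cor:universal}.

Suppose that the join $w$ exists. We claim that $\Omega=\{s(w)\mid s\in S\}$ is local. Fix $h$, $I$ and $\eps$, and evaluate $x$ at an element of $L[I]$ over $h(w)$. By the bit rule, the bits of the terms in $S$ depend only on $\eps$, on the bit of $x$ (if it has one), and on $I\cap h(\Omega)$. This settles the case $h(w)\notin I$. Suppose that $h(w)\in I$. The element $h_I^\eps(w)$ is the least solution of $\varphi(e)\leq e$ in $L[I]$, so its bit is $0$ iff $\varphi$ maps $(h(w),0)$ to an element with bit $0$. This condition too depends only on $\eps$ and $I\cap h(\Omega)$, and the claim follows.

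Since $w\in\Omega$, Corollary~\ref{cor:subterms} applies. Take $h$ faithful on the canonical subterms of $w$. It maps each of them to a join or a meet of elements of $h(\Omega)$, so there are at most $2^{|S|+1}$ of them. This bounds the depth of a term for $w$, and leaves a computable finite list of candidates to check.
\end{proof}

\section{The Decision Theorem}\label{sec:main}

By Proposition~\ref{prop:criterion}, we have to study the orbit of the generator $x$ in $\FL(Y\cup\{x\})$. This orbit need not be monotone. Let $S$ consist of the letters in $Y\cup\{x\}$ and the subterms of $f$. For $s\in S$ and $i\in\N$ put
\[
s_i=s(f^i(x)),\qquad\Omega=\{s_i\mid s\in S,\ i\in\N\}.
\]
In particular, $x_i=f^i(x)$. Every subterm of the term $s(f^i(x))$ represents an element of $\Omega$. So $\Omega$ is local, by the bit rule and induction on terms. It may be infinite, but we shall see that only a bounded part of a join of the orbit lies outside it.

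A \emph{circuit} is a finite acyclic directed graph whose vertices, called \emph{gates}, are labelled $\vee$ or $\wedge$, one gate being the \emph{output}. An \emph{input} for it is a family $P$ of finite sets $P_{\gamma,s}\subseteq\N$, indexed by gates $\gamma$ and terms $s\in S$. The arguments of $\gamma$ are its children in the graph and the elements $s_i$ with $i\in P_{\gamma,s}$. Each gate is required to have an argument. The output then computes a term $w_P(x)$.

\begin{lemma}\label{lem:circuit}
If $w=\bigvee_i x_i$ exists, then $w=w_P$ for some circuit with at most $2^{|S|+1}$ gates and some input $P$.
\end{lemma}

\begin{proof}
If $w$ is a generator, one gate suffices. Otherwise let $W$ be the set of canonical subterms of $w$. An \emph{edge} is a pair $(u,u')$ in which $u\in W$ is a proper join and $u'$ is a canonical joinand of $u$, or dually. Call the edge \emph{free} if no element of $\Omega$ lies in the closed interval between $u$ and $u'$. In that case $u'$ is not a generator.

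Take as gates $w$ and the second members of free edges, labelled according to whether they are proper joins or proper meets. For each edge $(u,u')$, the gate $u$ receives the argument $u'$ if the edge is free, and otherwise an element of $\Omega$ between $u$ and $u'$. The graph is acyclic, and the gate $u$ computes the element $u$.

It remains to count the gates. Let $g$ be a test faithful on $W$. By Lemma~\ref{lem:stable}, there is $k$ such that $g(s_i)=g(s_k)$ for all $s\in S$ and $i\geq k$. Let $h$ be a refinement of $g$ that is faithful on $W\cup\{s_i\mid s\in S,\ i<k\}$.

By Lemma~\ref{lem:tests}, $w$ is an $\Omega$-join. So by Corollary~\ref{cor:subterms}, Lemma~\ref{lem:basic} or its dual applies to every edge $(u,u')$. If the edge is free, then by faithfulness the set $T$ of that lemma contains no $s_i$ with $i<k$. Hence $g(u')$ is the meet or the join of a nonempty subset of $\{g(s_k)\mid s\in S\}$. As $g$ is injective on $W$, there are at most $1+2(2^{|S|}-1)$ gates.
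\end{proof}

The lemma puts no bound on the input. We shall search for it by means of monadic second-order logic (MSO). We use B\"uchi's theorem~\cite{B}: the MSO theory of $(\N,<)$ is decidable, and every MSO-definable subset of $\N$ is ultimately periodic, with computable threshold and period. Coding $\Z$ by two copies of $\N$, we get the same for $(\Z,<,0)$, where definable sets are ultimately periodic in both directions.

\begin{lemma}\label{lem:mso}
For each circuit one can compute an MSO formula over $(\Z,<,0)$, with free set variables $P_{\gamma,s}$, which holds of an input $P$ iff
\begin{equation}\label{eq:eventually}
w_P(x_n)=x_n\vee w_P(x_{n+1})\qquad\text{for some }n\in\N.
\end{equation}
\end{lemma}

\begin{proof}
We form an infinite graph of \emph{nodes}. First, each pair $(s,i)\in S\times\Z$ is a node. If $s$ is a join (a meet), then $(s,i)$ is a join node (a meet node), and its arguments are the pairs $(s',i)$ with $s'$ an argument of $s$. The node $(x,i)$ is a join node with the single argument $(f,i-1)$. For $y\in Y$, the node $(y,i)$ has no arguments.

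Next we add two copies of the circuit. In the first copy each argument $s_i$ is replaced by the node $(s,i)$, and in the second by $(s,i+1)$. Let $o$ and $o'$ be their outputs. Finally, we add a join gate $o''$ with arguments $(x,0)$ and $o'$.

For $n\geq 0$ put $(s,i)[n]=s_{i+n}$, provided that $i+n\geq 0$. For a gate $\nu$, let $\nu[n]$ be the element that it computes from these values. The endomorphism that fixes $Y$ and sends $x$ to $f(x)$ takes $\nu[n]$ to $\nu[n+1]$, for every node $\nu$. So if $\nu[n]\leq\nu'[n]$ holds for some $n$, it holds for all larger $n$. In this case we write $\nu\sqsubseteq\nu'$. Condition~\eqref{eq:eventually} says that $o\sqsubseteq o''$ and $o''\sqsubseteq o$.

\begin{fact}
The relation $\sqsubseteq$ is the least relation on nodes that is closed under Whitman's rules and satisfies $(x,i)\sqsubseteq(x,i)$ and $(y,i)\sqsubseteq(y,j)$, for all $y\in Y$ and $i,j\in\Z$.
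\end{fact}

The relation $\sqsubseteq$ satisfies these axioms. It is closed under each rule, as one sees by taking $n$ large enough for the finitely many nodes and premises involved. Conversely, let $\nu[n]\leq\nu'[n]$. Unfold the two nodes into terms, stopping at $(x,-n)$, which is read as $x$, and at the nodes $(y,i)$, which are read as $y$. These terms represent $\nu[n]$ and $\nu'[n]$. By (F1) their inequality has a derivation by Whitman's rules. Replacing each occurrence of a subterm by the node it comes from proves the Fact.

Consider first the restriction of $\sqsubseteq$ to $S\times\Z$. Its derivations stay inside $S\times\Z$ and can be translated. So there are sets $\Delta_{s,t}\subseteq\Z$ such that
\[
(s,i)\sqsubseteq(t,j)\quad\text{iff}\quad j-i\in\Delta_{s,t}.
\]
By the Fact, they form the least tuple of sets that satisfies
\[
\Delta_{y,y}=\Z,\qquad 0\in\Delta_{x,x},\qquad
\Delta_{x,t}\supseteq\Delta_{f,t}-1,\qquad
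\Delta_{s,x}\supseteq\Delta_{s,f}+1,
\]
together with the inclusions that express Whitman's rules for the compound terms in $S$, such as $\Delta_{s\vee s',t}\supseteq\Delta_{s,t}\cap\Delta_{s',t}$. Thus each $\Delta_{s,t}$ is MSO-definable, and hence effectively ultimately periodic in both directions. The binary relation $j-i\in\Delta_{s,t}$ is therefore a Boolean combination of relations $j\geq i+m$ and $j\equiv i+m\pmod l$, with $m$ and $l$ constant. So it is MSO-definable.

The remaining pairs in $\sqsubseteq$ involve at least one gate. They are described by the finitely many sets
\[
\{i\mid(s,i)\sqsubseteq\gamma\},\qquad\{i\mid\gamma\sqsubseteq(s,i)\},
\]
and by one truth value for each pair of gates. By the Fact, this is the least tuple that satisfies finitely many closure conditions. These conditions are expressible in MSO, using the sets $P_{\gamma,s}$ and the relations $j-i\in\Delta_{s,t}$. The required formula says that every tuple satisfying them makes $o\sqsubseteq o''$ and $o''\sqsubseteq o$ true.
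\end{proof}

\begin{theorem}\label{thm:main}
Let $f$ be a unary polynomial of $\FL(X)$, and suppose that some generator does not occur in $f$, as is always the case when $X$ is infinite. Then $\bigvee_i f^i(a)$ exists for all $a\in\FL(X)$ iff some term $w$ in the letters $Y\cup\{x\}$ satisfies~\eqref{eq:rec} and~\eqref{eq:quasi}, and in that case the join is $w(a)$. There is an algorithm that decides whether such a term exists and, if so, computes one.
\end{theorem}

\begin{proof}
Identify $x$ with a generator outside $Y$. If its orbit has a join, then the join lies in $\FL(Y\cup\{x\})$ by Lemma~\ref{lem:tests}(ii). The first statement now follows from Proposition~\ref{prop:criterion}.

We claim that $w$ exists iff there are a circuit with at most $2^{|S|+1}$ gates and an input $P$ such that $w_P$ satisfies~\eqref{eq:quasi} and~\eqref{eq:eventually}. Necessity follows from Proposition~\ref{prop:criterion} and Lemma~\ref{lem:circuit}, with $n=0$. For sufficiency, take $n$ as in~\eqref{eq:eventually} and put
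\[
w(x)=x_0\vee\dots\vee x_{n-1}\vee w_P(x_n).
\]
Then $x\vee w(f(x))=x_0\vee\dots\vee x_n\vee w_P(x_{n+1})=w(x)$, and $w$ inherits~\eqref{eq:quasi} from $w_P$.

Under the hypothesis $f(x)=x$ we have $s_i=s$ for all $i$. So the validity of~\eqref{eq:quasi} for $w_P$ depends only on the circuit and on which sets $P_{\gamma,s}$ are nonempty. There are finitely many such patterns, and Corollary~\ref{cor:universal} tells us which of them satisfy~\eqref{eq:quasi}. For each of those, Lemma~\ref{lem:mso} gives an MSO sentence saying that some input with this pattern satisfies~\eqref{eq:eventually}. These sentences are decidable by B\"uchi's theorem. If one of them is true, we find $P$ and $n$ by search.
\end{proof}

The proof also decides which lattice polynomials have the periodicity property that Ruitenburg's theorem gives for Heyting algebras.

\begin{corollary}
It is decidable whether the sequence of lattice terms $f^n(x)$ is ultimately periodic up to equivalence. If it is, its period is $1$.
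\end{corollary}

\begin{proof}
If $x_{n+m}=x_n$ with $m\geq 1$, then $x_{n+1}=x_n$ by Lemma~\ref{lem:stable} and (B3). This happens for some $n$ iff $1$ and $-1$ belong to $\Delta_{x,x}$.
\end{proof}

\section{Undecidability for a Single Orbit}\label{sec:undec}

In Lemma~\ref{lem:mso}, an endomorphism shifting the orbit reduced two indices to their difference. An arbitrary orbit has no such endomorphism, and we now use the two indices to address the space-time diagram of a Turing machine. We view Whitman's rules as a game between the two sides of an inequality, as Joyal~\cite{J} and Santocanale~\cite{S} do.

\subsection{Boards}
A \emph{board} has finite disjoint sets $P$ and $Q$ of \emph{left} and \emph{right states}. It has distinct special states $p_0,p_1\in P$ and $q_0,q_1\in Q$, and some of the other states are declared \emph{waiting}. A \emph{position} is a tuple $(p,q,i,k)\in P\times Q\times\N^2$. Each pair $(p,q)$ carries a finite set of moves. The left moves are of three kinds.
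\begin{itemize}
\item A \emph{step} to a nonempty set $P'\subseteq P$. It is always playable, and its successors are the positions $(p',q,i,k)$ with $p'\in P'$.
\item A \emph{descent}, which may be present only if $q$ is waiting. It is playable if $i\geq 1$, and its successor is $(p_0,q,i-1,k)$.
\item A \emph{zero check}, which may be present only if $q=q_1$. It is playable if $i=0$, and has no successors.
\end{itemize}
Right moves are symmetric. Thus a right descent requires $p$ to be waiting and leads to $(p,q_0,i,k-1)$, and a right zero check requires $p=p_1$ and is playable if $k=0$.

A pair is \emph{accessible} if it can be reached from $(p_0,q_0)$ by moves, the counters being ignored. We require that:
\begin{itemize}
\item the left steps form an acyclic graph on $P$, and the right steps form an acyclic graph on $Q$;
\item no pair $(p_1,q)$ carries a left move, and no pair $(p,q_1)$ carries a right move;
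\item no pair of two waiting states is accessible, and neither is $(p_0,q_1)$ or $(p_1,q_1)$.
\end{itemize}
A position is \emph{won} if it has a playable move all of whose successors are won. It is \emph{strongly won} if $i\geq k$ and it has a playable move all of whose successors are strongly won. These recursions are well founded, by acyclicity.

\begin{lemma}\label{lem:board}
From a Turing machine one can compute a board with the following properties. If the machine halts on the blank tape, then some position $(p_0,q_0,n,n)$ is strongly won. Otherwise no position $(p_0,q_0,i,k)$ is won.
\end{lemma}

\begin{proof}
We may assume that the machine is deterministic, works on the cells $0,1,2,\dots$, starts at cell $0$, and can halt only at cell $0$, after which its configuration stays fixed. For $0\leq n\leq t$, let the \emph{label} $\lambda(t,n)$ record the symbol in cell $n$ at time $t$, the state if the head is there, and whether $n=0$ and whether $n=t$. Place this label at the point $(2t+n,2t-n)$.

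The label $\lambda(t+1,n)$ is determined by those of $\lambda(t,n-1)$, $\lambda(t,n)$, $\lambda(t,n+1)$ that exist, and these also show which of the three are missing. The respective displacements are $(3,1)$, $(2,2)$ and $(1,3)$. Hence we can compute finitely many rules of the form
\[
\text{$\lambda$ is at $u$, if $\lambda_j$ is at $u-v_j$ for $j=1,\dots,r$,}
\]
with $r\geq 1$ and each $v_j$ one of these displacements, that have the following property. From the seed `$\lambda(0,0)$ is at $(0,0)$' they derive exactly the statements `$\lambda(t,n)$ is at $(2t+n,2t-n)$'. All these points $(i,k)$ satisfy $i\geq k$.

Take a right state $[\lambda]$ for each possible label. The pair $(p_0,q_0)$ gets a right step to $\{[\lambda]\}$ for each label $\lambda$ that contains the halting state. For each rule with conclusion $\lambda$, the pair $(p_0,[\lambda])$ gets a right step to a set of new states, one for each premise. New states are not waiting unless we say so.

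Let $q$ be the new state for a premise with label $\lambda'$ and displacement $(m,l)$. We lay a track from $(p_0,q)$ consisting of $l$ blocks of type (a), then $m$ blocks of type (b), and then a right step to $\{[\lambda']\}$. Each block starts at the pair $(p,q)$ reached so far and uses two new states $p',q'$:
\begin{align*}
\text{(a)}\quad&(p,q)\to(p,q')\to(p',q')\to(p',q_0),&&\text{with $p'$ waiting;}\\
\text{(b)}\quad&(p,q)\to(p',q)\to(p',q')\to(p_0,q'),&&\text{with $q'$ waiting.}
\end{align*}
The first two arrows are steps to singletons. The third is a right descent in (a) and a left descent in (b). Every pair on the track before the last one contains a state private to the track and carries exactly one move. So the track leads from $(p_0,q,i,k)$ to $(p_0,[\lambda'],i-m,k-l)$, and it is blocked if a counter would become negative. Along it, $i-k$ first increases and then decreases.

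For the seed, $(p_0,[\lambda(0,0)])$ gets a right step to a set $\{q',q''\}$ of two new states. These are followed by the steps
\[
(p_0,q')\to(p_1,q')\qquad\text{and}\qquad(p_0,q'')\to(p',q'')\to(p',q_1),
\]
with $p'$ new. The pair $(p_1,q')$ gets a right zero check, and $(p',q_1)$ gets a left zero check.

Every step leads to a newly created state, to $p_1$ or $q_1$, or to a state $[\lambda]$. No nonempty sequence of right steps leads from a state $[\lambda]$ to a state $[\lambda']$, because each track begins with a block of type (a). So the steps are acyclic. The other requirements on a board are clear from the construction.

By induction on $i+k$, the position $(p_0,[\lambda],i,k)$ is won iff `$\lambda$ is at $(i,k)$' is derivable, and in that case it is strongly won. The machine halts only at cell $0$, so the lemma follows.
\end{proof}

\subsection{The polynomial of a board}
Fix a board, and consider the free lattice on $P\cup Q\cup\{c,d,y,z\}$. Put $E(x)=d\wedge(c\vee x)$. By recursion along the steps, let $M_p(x)$ be the meet of the following \emph{meetands}:
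\begin{itemize}
\item $p$;
\item $q\vee\bigvee_{p'\in P'}M_{p'}(x)$, for each left step to $P'$ at a pair $(p,q)$;
\item $q\vee x$, for each left descent or left zero check at a pair $(p,q)$;
\item $d$ and $c\vee x$ if $p$ is waiting; $z$ and $c\vee x$ if $p=p_0$; $z$ if $p=p_1$.
\end{itemize}
Let $J_q(x)$ be the join of the following \emph{joinands}:
\begin{itemize}
\item $q$;
\item $p\wedge\bigwedge_{q'\in Q'}J_{q'}(x)$, for each right step to $Q'$ at a pair $(p,q)$;
\item $p\wedge x$, for each right descent or right zero check at a pair $(p,q)$;
\item $E(x)$ if $q$ is waiting; $c$ and $y\wedge x$ if $q=q_0$; $z$ if $q=q_1$.
\end{itemize}
In particular, $M_{p_1}=p_1\wedge z$ and $J_{q_1}=q_1\vee z$. Write $M=M_{p_0}$ and $J=J_{q_0}$, and define
\[
f(x)=\bigl(E(x)\wedge J(x)\bigr)\vee M(x),\qquad a_i=f^i(z),\qquad A_i=E(a_i)\wedge J(a_i).
\]
Thus $a_{i+1}=A_i\vee M(a_i)$. Since $f(x)\leq c\vee x$ and $f(x)\leq E(x)\vee z$, we have
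\begin{equation}\label{eq:decreasing}
c\vee a_{i+1}\leq c\vee a_i\leq c\vee z,\qquad E(a_{i+1})\leq E(a_i),\qquad a_i\leq d\vee z.
\end{equation}

\begin{lemma}\label{lem:gen}\leavevmode
\begin{enumerate}
\item[(i)] The generators above $M_p(a_i)$ are those listed as its meetands. The generators below $J_q(a_i)$ are those listed as its joinands.
\item[(ii)] The only generator above $A_i$ is $d$. No generator is comparable with $a_{i+1}$.
\item[(iii)] Let $u$ be a meet of elements each of which is above a generator. If $u\leq a_{k+1}$ and $u\not\leq p_0$, then $u\leq A_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in Q\cup\{c\}$. Map $g$ to $0$ and the other generators to $1$ in the two-element lattice. By induction on $i$ and along the left steps, every $a_i$ and every $M_p(a_i)$ goes to $1$. So no meetand of $M_p(a_i)$ is below $g$. Each compound meetand is above such a $g$, and is therefore below no generator. Since generators are meet prime, the first half of (i) follows.

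In particular, $c\vee a_i$ is below no generator. Neither is $J(a_i)$, which is above $c\vee q_0$. So $d$ is the only generator above $A_i$. It is not above $M(a_i)$, hence no generator is above $a_{i+1}$. No generator is below $E(a_i)\leq d\wedge(c\vee z)$ or below $M(a_i)\leq p_0\wedge z$, hence none is below $a_{i+1}$. This proves (ii).

It follows that no generator is below $p\wedge a_i$ or $y\wedge a_i$, and induction along the right steps gives the second half of (i). For (iii), apply (W) to $u\leq A_k\vee M(a_k)$ and use (ii).
\end{proof}

\begin{lemma}\label{lem:halting}
If $(p_0,q_0,n,n)$ is strongly won, then $a_i\leq a_0\vee\dots\vee a_{n+1}$ for all $i$.
\end{lemma}

\begin{proof}
We show by induction that $M_p(a_i)\leq J_q(a_k)$ whenever $(p,q,i,k)$ is strongly won. If the move used is a left step or a left zero check, then the corresponding meetand is below $J_q(a_k)$. Right steps and right zero checks are dual.

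For a left descent, the successor is strongly won, so $i-1\geq k$ and $M(a_{i-1})\leq J_q(a_k)$. Since $q$ is waiting, \eqref{eq:decreasing} gives $A_{i-1}\leq E(a_{i-1})\leq E(a_k)\leq J_q(a_k)$. Hence the meetand $q\vee a_i$ is below $J_q(a_k)$.

For a right descent, we have $M_p(a_i)\leq J(a_{k-1})$ by induction. Since $p$ is waiting and $i\geq k$, we also have $M_p(a_i)\leq E(a_i)\leq E(a_{k-1})$. Hence $M_p(a_i)\leq p\wedge A_{k-1}\leq p\wedge a_k\leq J_q(a_k)$.

The hypothesis now gives $M(a_n)\leq J(a_n)$, and so $c\vee a_{n+1}\leq J(a_n)$. Together with~\eqref{eq:decreasing} this yields $E(a_{n+1})\leq A_n\leq a_{n+1}$. For $i\geq n+1$ we conclude that $a_{i+1}\leq E(a_i)\vee z\leq a_{n+1}\vee a_0$.
\end{proof}

\begin{lemma}\label{lem:sound}
If no position $(p_0,q_0,i,k)$ is won, then $a_i\not\leq J(a_k)$ for all $i$ and $k$.
\end{lemma}

\begin{proof}
We show that if $(p,q)$ is accessible and $M_p(a_i)\leq J_q(a_k)$, then $(p,q,i,k)$ is won. This suffices, since $z\not\leq J(a_k)$ and $M(a_{i-1})\leq a_i$ for $i\geq 1$. The induction is on $i+k$ and then along the steps. We use Lemma~\ref{lem:gen} throughout.

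By (W), either a meetand of $M_p(a_i)$ is below $J_q(a_k)$, or $M_p(a_i)$ is below a joinand of $J_q(a_k)$. We first exclude the cases that do not come from moves.
\begin{itemize}
\item If the meetand or joinand is a generator, then it is listed on both sides. So it is $z$, and $(p,q)$ is $(p_0,q_1)$ or $(p_1,q_1)$. These pairs are not accessible.
\item If the joinand is $E(a_k)$, then $M_p(a_i)\leq d$. So both states are waiting, and the pair is not accessible.
\item The joinand is not $y\wedge a_k$, because $M_p(a_i)\not\leq y$.
\item If the meetand is $c\vee a_i$, then $q=q_0$, $i\geq 1$ and $M(a_{i-1})\leq J(a_k)$. By induction $(p_0,q_0,i-1,k)$ is won, contrary to the hypothesis.
\end{itemize}

So the meetand or joinand comes from a move. A meetand that comes from a pair $(p,q')$ is above $q'$, which forces $q'=q$. The dual holds for joinands. Thus the move is carried by $(p,q)$. If it is a step, then all its successors are won by induction. Four cases remain.
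\begin{itemize}
\item Left descent. Here $a_i\leq J_q(a_k)$ and $z\not\leq J_q(a_k)$. So $i\geq 1$ and $M(a_{i-1})\leq J_q(a_k)$, and the successor is won.
\item Right descent. Here $M_p(a_i)\leq a_k$, and $M_p(a_i)$ is below neither $z$ nor $p_0$. So $k\geq 1$, and Lemma~\ref{lem:gen}(iii) gives $M_p(a_i)\leq A_{k-1}\leq J(a_{k-1})$. The successor is won.
\item Left zero check. Here $a_i\leq q_1\vee z$. If $i\geq 1$, then $c\wedge d\leq A_{i-1}\leq q_1\vee z$, which is false. So $i=0$.
\item Right zero check. Here $p_1\wedge z\leq a_k$. If $k\geq 1$, then Lemma~\ref{lem:gen}(iii) gives $p_1\wedge z\leq d$, which is false. So $k=0$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:nojoin}
If no position $(p_0,q_0,i,k)$ is won, then $\{a_i\mid i\in\N\}$ has no join in any free lattice that contains ours as a sublattice.
\end{lemma}

\begin{proof}
We use (W) and Lemmas~\ref{lem:gen} and~\ref{lem:sound} repeatedly. We first show that
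\begin{equation}\label{eq:sep1}
A_k\leq a_n\quad\text{implies}\quad n=k+1.
\end{equation}
Let $A_k\leq a_n$. Since $A_k$ is below neither $z$ nor $p_0$, we have $n\geq 1$ and
\[
A_k=d\wedge(c\vee a_k)\wedge J(a_k)\leq A_{n-1}\leq J(a_{n-1}).
\]
Each joinand of $J(a_{n-1})$ is below a generator other than $d$, so it is not above $A_k$. Neither $d$ nor $a_k$ is below $J(a_{n-1})$. Hence $y\wedge a_k\leq J(a_k)\leq J(a_{n-1})$.

Neither $y$ nor $a_k$ is below $J(a_{n-1})$, so $y\wedge a_k$ is below one of its joinands. This joinand must be $y\wedge a_{n-1}$, because each of the others is below a generator different from $y$ and $z$. Thus $y\wedge a_k\leq a_{n-1}$, and it follows that $a_k\leq a_{n-1}$. For $n=1$ this is because $z$ is meet prime. For $n>1$ it is by (W), as $y\not\leq a_{n-1}$ and $y\wedge a_k$ is below neither $d$ nor $p_0$.

If $k=0$, then $z\leq a_{n-1}$, so $n=1$. If $k\geq 1$, then $A_{k-1}\leq a_{n-1}$, and induction on $k$ completes the proof of~\eqref{eq:sep1}.

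Next we show that
\begin{equation}\label{eq:sep2}
A_k\not\leq c\vee a_n\qquad\text{for }n\geq k+2.
\end{equation}
Suppose otherwise. The element $A_k$ is below neither $c$ nor $a_n$, and neither $d$ nor $J(a_k)$ is below $c\vee a_n\leq c\vee z$. So (W) gives $a_k\leq c\vee a_n$. This is impossible for $k=0$, since $z$ is join prime. For $k\geq 1$ it gives $A_{k-1}\leq c\vee a_n$, which is impossible by induction.

Now suppose that $w=\bigvee_i a_i$ exists in the larger free lattice, and fix $k$. By~\eqref{eq:decreasing}, $w$ is below both $c\vee z$ and $d\vee z$, so it is above neither $c$ nor $d$. Hence none of the three meetands of $A_k$ is below $w$. By (W), $A_k\leq w'$ for some canonical joinand $w'$ of $w$. We also have
\[
w=a_0\vee\dots\vee a_{k+1}\vee\bigl(w\wedge(c\vee a_{k+2})\bigr),
\]
since the right side is below $w$ and, by~\eqref{eq:decreasing}, is an upper bound of the orbit. By (F2), $w'$ is below one of these joinands. By~\eqref{eq:sep1} and~\eqref{eq:sep2}, this means that $A_k\leq w'\leq a_{k+1}$. By~\eqref{eq:sep1} again, different values of $k$ give different canonical joinands. This is impossible, since $w$ has only finitely many.
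\end{proof}

\begin{theorem}\label{thm:undec}
Let $|X|\geq 3$. There is no algorithm which, given a unary polynomial $f$ of $\FL(X)$ and an element $a$, decides whether $\bigvee_i f^i(a)$ exists.
\end{theorem}

\begin{proof}
Given a Turing machine, compute the board of Lemma~\ref{lem:board}, its polynomial $f$, and the element $a=z$. Transfer $f$ and $a$ to $\FL(X)$ by an embedding as in (F3). Whitman's embedding is explicit, so this step is effective. If the machine halts, then by Lemma~\ref{lem:halting} the join exists and equals the join of an initial segment of the orbit. Otherwise there is no join, by Lemma~\ref{lem:nojoin}.
\end{proof}

By duality, all three theorems hold for meets of orbits as well, with descending orbits in Theorem~\ref{thm:chain}. We have not tried to optimize the algorithms.

The spare generator in Theorem~\ref{thm:main} provides one orbit of which all the others are substitution instances. If $X$ is finite and every generator occurs in $f$, conditions~\eqref{eq:rec} and~\eqref{eq:quasi} are still sufficient, and they still say exactly when the joins exist in every free lattice $\FL(X')$ with $X'\supseteq X$. We do not know whether it is decidable that all orbits of such an $f$ in $\FL(X)$ itself have joins.

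\end{document}
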